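\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\overset{s}{\hookrightarrow}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Symplectic embeddings of ellipsoids into quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth quadric $Q^n\subset\C P^{n+1}$ is a higher-dimensional counterpart of $S^2\times S^2$, whose ellipsoid embedding function was shown by Frenkel and M\"uller to contain an infinite staircase. For every $n\ge6$ we determine the function $c_n(a)$ that gives the size of the smallest quadric into which the ellipsoid $E(1,\dots,1,a)$ symplectically embeds. Only the first step of the staircase survives. It has height $\frac32$ and extends to $a=2(\frac32)^n$, and from there on volume is the only obstruction. This yields all ball packing numbers of $Q^n$.

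For the proof we replace the quadric by the ellipsoid $E(1,\dots,1,2)$ and shorten its axes one at a time, by solving four-dimensional ball packing problems with Cremona moves. The last step uses a new criterion, valid in all dimensions, for one ellipsoid to fill another.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the result}

We give $\C^n$ its standard symplectic form and consider the ellipsoids
\[
E(a_1,\dots,a_n)=\Big\{z\in\C^n:\ \sum_j\frac{\pi|z_j|^2}{a_j}<1\Big\}
\]
and the balls $B(a)=E(a,\dots,a)$. The $a_j$ need not be ordered, and $a^{\times k}$ stands for $k$ entries equal to $a$. Let $Q^n(A)$ be a smooth quadric in $\C P^{n+1}$, with the Fubini--Study form scaled so that lines have area $A$, and put $Q^n=Q^n(1)$. The volume of $Q^n(A)$ is $2A^n/n!$, and $Q^2=S^2\times S^2$. We write $U\se M$ if $U$ embeds symplectically into $M$. We write $U\prec M$ if this holds after multiplying the symplectic form of $U$ by any $\lambda<1$.

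Holomorphic spheres obstruct such embeddings, as Gromov discovered in \cite{G}.

\begin{example}
Two points of $\C P^n$ lie on a line. Hence $B(r_1)\sqcup B(r_2)\se B(A)$ forces $r_1+r_2\le A$.
\end{example}

\begin{example}\label{ex:three}
Three points of $Q^n$ lie on a conic. Hence $B(r_1)\sqcup B(r_2)\sqcup B(r_3)\se Q^n(A)$ forces $r_1+r_2+r_3\le2A$, see Lemma~\ref{lem:obstr}.
\end{example}

The \emph{packing number} $p_k(M)$ is the supremum of the fraction of the volume of $M$ that can be filled by $k$ disjoint equal balls. For $Q^2$ these numbers are known from \cite{G,MP,B}:
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccccc}\hline
$k$&1&2&3&4&5&6&7&$\ge8$\\\hline
$p_k(Q^2)$&$\frac12$&$1$&$\frac23$&$\frac89$&$\frac9{10}$&$\frac{48}{49}$&$\frac{224}{225}$&$1$\\\hline
\end{tabular}
\end{center}
Much less is known in higher dimensions. Buse and Hind \cite{BH1,BH2} proved that $p_k(M)=1$ for all large $k$ if $M$ is closed and rational. Siegel and Yao \cite{SY} conjectured that for $n\ge3$, volume and the two-ball inequality are the only obstructions to packing a ball, and this was recently proved by OpenAI \cite{O}. For the quadric, Example~\ref{ex:three} gives an obstruction of another kind. The question is whether there are more, as there are for $n=2$.

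Since $\bigsqcup_kB(1)\prec E(1,\dots,1,k)$, see \cite{T,S}, we study the function
\[
c_n(a):=\inf\big\{A:\ E(1^{\times(n-1)},a)\se Q^n(A)\big\},\qquad a\ge1 .
\]
It is nondecreasing, and comparing volumes gives $c_n(a)\ge(a/2)^{1/n}$. The function $c_2$ is the one computed by Frenkel and M\"uller \cite{FM}, following the work of McDuff and Schlenk \cite{MS} on the four-ball. It begins with an infinite staircase governed by the Pell numbers, and it equals the volume bound for $a\ge7\frac1{32}$. Set
\[
\rho_n:=2\left(\tfrac32\right)^n .
\]

\begin{thm}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item On the interval $[1,\rho_n]$,
\[
c_n(a)=\begin{cases}1&\text{if }a\in[1,2],\\ a/2&\text{if }a\in[2,3],\\ 3/2&\text{if }a\in[3,\rho_n].\end{cases}
\]
\item If $n\ge6$, then $c_n(a)=(a/2)^{1/n}$ for all $a\ge\rho_n$.
\item If $n\le5$, then $c_n(a)=(a/2)^{1/n}$ for all $a\ge2(\frac{15}8)^n$.
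\end{enumerate}
\end{thm}

Part (i) is proved in Section~\ref{sec:first}, and parts (ii) and (iii) in Section~\ref{sec:second}. Thus $c_n$ is completely determined for $n\ge6$. For $n=3,4,5$ we do not determine it between $\rho_n$ and $2(\frac{15}8)^n$.

\begin{cor}\label{cor:pack}
For $n\ge6$ the packing numbers of the quadric are
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}\hline
$k$&$1$&$2$&$3\le k\le\rho_n$&$k\ge\rho_n$\\\hline
$p_k(Q^n)$&$\frac12$&$1$&$k/\rho_n$&$1$\\\hline
\end{tabular}
\end{center}
\end{cor}

For instance, $Q^6$ is fully filled by $k$ equal balls exactly when $k=2$ or $k\ge23$.

\subsection{Relations to embeddings between ellipsoids}

We start from the strategy of \cite{FM}. There the cube $D^2(A)\times D^2(A)$ is exchanged for the ellipsoid $E(A,2A)$, and the embedding problem is turned into a ball packing problem that is controlled by Cremona moves. We likewise exchange $Q^n$ for $E(1,\dots,1,2)$. All our embeddings pass through this ellipsoid, so the equivalence of \cite[Corollary 1.6]{FM} extends.

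\begin{cor}\label{cor:equiv}
For $n\ge6$, we have $E(1^{\times(n-1)},a)\prec Q^n(A)$ if and only if $E(1^{\times(n-1)},a)\prec E(A^{\times(n-1)},2A)$.
\end{cor}

The first inner corner of the Pell staircase is the full filling $E(\frac23,3)\prec E(1,2)$. Together with further four-dimensional fillings and the suspension of \cite{BH1}, it shortens all axes but one to $\frac23$. This gives part (i) of Theorem~\ref{thm:main}.

For part (ii) these axes must be shortened a little further, from $\frac23$ to any $r<\frac23$. Four-dimensional fillings cannot do this when $r$ is close to $\frac23$, since they are then obstructed. We use instead the following criterion, in which the room gained in one direction pays for arbitrarily small changes in all the others.

\begin{prop}\label{prop:key}
Let $n\ge2$. Assume that $a_j\le b_j$ for $j\le n-1$, that $b_n>2b_{n-1}$, and that
\begin{equation}\label{eq:key}
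a_n\Big(2-\frac{b_{n-1}}{a_{n-1}}\Big)\le b_n-2b_{n-1}.
\end{equation}
Then $E(a_1,\dots,a_n)\prec E(b_1,\dots,b_n)$ if and only if $a_1\cdots a_n\le b_1\cdots b_n$.
\end{prop}

The closest earlier work is \cite{O}, where it is shown that a handle in the base of a toric bundle allows one to redistribute area between the points of the fibre. We quote two lemmas from that paper, and Proposition~\ref{prop:handle} below is a relative version of its surface packing lemma. In \cite{O} each ball must project into the fibre over the handle. In $Q^n$, the elliptic curve cut out by a second quadric and $n-2$ hyperplanes provides the fibre $E(1,\dots,1,\frac12)$, which only accommodates balls of capacity up to $\frac12$. The new point here is that the embedded domain may stick out of that fibre. We build a handle whose fibre is half of the cross-section of the target, and we let it run through both halves. Its two turns are modelled on the nodal trade of \cite{Sy}, and the use of two sheets is reminiscent of symplectic folding \cite{S}.

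\section{Proof of Proposition \ref{prop:key}}

Section~\ref{sub:bundles} introduces toric bundles, and Section~\ref{sub:handle} explains what a handle does. In Sections~\ref{sub:const} and~\ref{sub:turn} we prepare the pieces of our handle, and in Section~\ref{sub:end} we assemble them. Smooth objects on compact sets are understood to extend to a neighbourhood. Surfaces are compact, connected and oriented, with nonempty piecewise smooth boundary. Angles take values in $\R/\mathbb Z$.

\subsection{Toric bundles}\label{sub:bundles}

Let $\mu(q)=(\pi|q_1|^2,\dots,\pi|q_m|^2)$ on $\C^m$. For a simplex $\Delta=\{p\in\R^m_{\ge0}:\beta\cdot p\le1\}$ with all $\beta_j>0$, put $V_\Delta=\mu^{-1}(\Delta)$ and denote its symplectic form by $\omega_V$. We call $\{\beta\cdot p=1\}$ the \emph{outer face}. Functions on $\Delta$ are also viewed as functions on $V_\Delta$.

\begin{defn}
A \emph{toric bundle} over a surface $\Sigma$ is $\Sigma\times V_\Delta$ with a form $\omega_V+d\lambda$, where $\lambda=(\lambda_p)_{p\in\Delta}$ is a smooth family of one-forms on $\Sigma$ with $d\lambda_p>0$. Its \emph{area function} is $F(p)=\int_\Sigma d\lambda_p$.
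\end{defn}

Such a form is symplectic, because its top power is a positive multiple of $\omega_V^m\wedge d\lambda_p$.

\begin{lem}\label{lem:bundle}
\begin{enumerate}
\item Let $N$ be a compact Hamiltonian $T^m$-manifold with corners, of dimension $2m+2$, with moment image $\Delta$. Assume that the action and the moment map are locally those of a surface times $V_\Delta$, and that $N/T^m\to\Delta$ is a bundle with fibre a surface $\Sigma$. Then $N$ is a toric bundle over $\Sigma$, and $F(p)$ is the area of the reduced space at $p$.
\item Let $F'<F<F''$ be continuous functions on $\Delta$. A toric bundle over a disc with area function $F$ contains the subset $\{\pi|w|^2\le F'\}$ of $\C\times V_\Delta$, and it embeds into $\{\pi|w|^2<F''\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a trivialization $N/T^m\cong\Sigma\times\Delta$. The fibres of $N\to\Sigma$ are toric manifolds with polytope $\Delta$, hence copies of $V_\Delta$. The structure group consists of the flows of functions on $\Delta$. It is connected and $\Sigma$ retracts to a graph, so the bundle is trivial. The closed invariant form $\omega-\omega_V$ vanishes on the fibres and is exact on $\Sigma\times\{0\}$. The radial homotopy of $V_\Delta$ therefore gives it an invariant primitive $\lambda$ that vanishes on vertical vectors.

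(ii) After shrinking or enlarging the disc slightly, we may assume that its boundary is smooth. Moser's argument with parameter $p$ identifies $(\Sigma,d\lambda_p)$ with the round disc of area $F(p)$. The standard primitive on $\C$ pulls back to a one-form on $\Sigma\times\Delta$, which differs from $\lambda$ by an exact form plus a term $\sum f_j\,dp_j$. Rotating the coordinates $q_j$ by the angles $\pm f_j$ removes this term.
\end{proof}

\subsection{Moving area through a handle}\label{sub:handle}

The next two statements are the lemmas ``Planar rearrangement'' and ``Hamiltonian comparison'' of \cite[Section 2]{O}, the second one in the case of a simplex. Let $D(a)$ be the open round disc of area $a$.

\begin{lem}[\cite{O}]\label{lem:planar}
Let $f_x\colon[0,1]\to\R$ be a jointly continuous family of convex functions, with $x$ in a compact convex set. Let $f_x^*$ be their increasing rearrangements, and let $\kappa>0$. Then there is a smooth family of Hamiltonian isotopies $\psi_{x,\tau}$, $\tau\in[0,1]$, supported in a common compact subset of $D(1)$, such that
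\[
f_x\big(\pi|\psi_{x,1}(z)|^2\big)\le f^*_x\big(\pi|z|^2\big)+\kappa\qquad\text{for all }z\in D(1).
\]
\end{lem}

\begin{lem}[\cite{O}]\label{lem:comp}
Let $P\colon\Delta\to\R$ be continuous and concave, with positive mean, and positive on the outer face. Then there are a smooth function $K$ on $\Delta$ and a Hamiltonian diffeomorphism $\phi$ of $V_\Delta$ with
\begin{equation}\label{eq:comp}
(K-P)\circ\phi<K .
\end{equation}
The Hamiltonians generating $\phi$ Poisson commute with $\beta\cdot\mu$ near $\partial V_\Delta$.
\end{lem}

We may assume that $K$ and these Hamiltonians vanish near $\partial V_\Delta$. Indeed, take a collar of $\partial V_\Delta$ on which $P>0$ and on which the Hamiltonians commute with $\beta\cdot\mu$. Let $\chi_1,\chi_2$ be cut-off functions of $\beta\cdot\mu$ that equal $1$ off the collar and $0$ near $\partial V_\Delta$, with $\chi_2=1$ on the support of $\chi_1$. Multiply $K$ by $\chi_1$ and the Hamiltonians by $\chi_2$. In the collar, \eqref{eq:comp} is then replaced by a convex combination of itself and of the inequality $-P\circ\phi<0$.

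\begin{prop}\label{prop:handle}
Let $(M^{2m+2},\omega)$ contain a toric bundle $\Sigma\times V_\Delta$. Assume that $\Sigma=\Sigma_0\cup R$, where $\Sigma_0$ has genus one and $R$ is a rectangle attached to it along one side. Let $F_0$ be the area function over $\Sigma_0$, and let $g\ge0$ be a smooth function on $\Delta$ that vanishes near the outer face. Suppose that $F_0-g>P$ for some $P$ as in Lemma~\ref{lem:comp}.

Then $(M,\omega)$ is symplectomorphic to $(M,\omega')$, where $\omega'=\omega$ outside the bundle and $\omega'=\omega+d(g\alpha)$ over $R$. Here $\alpha$ is a one-form on $R$ with $d\alpha\ge0$ and $\int_Rd\alpha=1$.
\end{prop}

\begin{proof}
We join $\omega$ to $\omega'$ by symplectic forms $\omega+d\vartheta_\tau$, where the one-forms $\vartheta_\tau$ have compact support in the interior of the bundle. Moser's theorem then gives the claim.

Take $K$ and $\phi=\phi_1$ as above, with Hamiltonian isotopy $\phi_\tau$. Let $\Delta'\subset\Delta$ be a slightly smaller simplex such that the interior of $V_{\Delta'}$ contains the supports of $K$, $g$ and $\phi_\tau$. Choose $\nu>0$ so small that $f:=F_0-2\nu$ satisfies $f>0$ and $f-g>P$. Then
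\begin{equation}\label{eq:gap}
(K-f+g)\circ\phi<K .
\end{equation}
Fix a nonseparating annulus $\mathcal A=[0,1]\times S^1$ in the interior of $\Sigma_0$, with coordinates $(r,t)$. Fix a nondecreasing function $\chi(r)$ that equals $0$ near $0$ and $1$ near $1$.

The surface $\Sigma_0\setminus\mathcal A$ is connected and $f+\nu<F_0$. By Stokes' theorem there is thus a family $\lambda'$ with $d\lambda'_p>0$ that equals $\lambda$ near $R\cup\partial\Sigma$ and equals $(\nu r-(1-\chi)f)\,dt$ near $\mathcal A$. The condition $d\lambda_p>0$ is convex. Interpolating linearly, with a cut-off in $p$, we may therefore assume that $\lambda=\lambda'$ over $\Delta'$.

Since $\mathcal A$ is nonseparating, we also find two one-forms with compact support in the interior of $\Sigma$:
\begin{itemize}
\item a closed form $\gamma$ that vanishes on $R$ and equals $dt$ near $\mathcal A$;
\item a form $\alpha$ that equals $(1-\chi)\,dt$ near $\mathcal A$, such that off $\mathcal A$ the form $d\alpha$ is nonnegative, is supported in $R$, and has integral $1$.
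\end{itemize}
Over $\Sigma\setminus\mathcal A$ put $\omega'=\omega_V+d(\lambda+K\gamma+g\alpha)$. This is symplectic because $d\lambda_p+g(p)\,d\alpha>0$. On $\mathcal A\times V_{\Delta'}$ put
\[
\omega'=\Phi^*\big(\omega_V+d(S\,dt)\big),\qquad\Phi(r,t,q)=\big(r,t,\phi_{\chi(r)}(q)\big),
\]
where
\[
S=\nu r+(1-\chi)(K-f+g)+\chi\,K\circ\phi^{-1}.
\]
By \eqref{eq:gap} we have $\partial_rS>0$, so this form is symplectic as well. The two definitions agree near $r=0$ and near $r=1$, and both give $\omega$ near $\partial V_{\Delta'}$. Moreover, $\Phi^*\omega_V-\omega_V=d(\mathcal H\,dr)$ for a function $\mathcal H$ with compact support. Hence $\omega'=\omega+d\vartheta$ for a compactly supported $\vartheta$ that depends smoothly on $(K,\phi,g)$.

Finally, apply the same construction along the path $(0,\phi_\tau,0)$, followed by the path $(\tau K,\phi,\tau g)$. It starts at $\omega$ and ends at $\omega'$. Since $f>0$, inequality \eqref{eq:gap} holds throughout.
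\end{proof}

\subsection{Choice of constants}\label{sub:const}

The volume condition in Proposition~\ref{prop:key} is clearly necessary. For the converse, rescale so that $b_{n-1}=1$, and replace the $a_j$ by $\lambda a_j$ with $\lambda<1$. All inequalities in the proposition are then strict.

Write the points of $\C^n$ as $(\zeta,z,w)\in\C^{n-2}\times\C\times\C$. Put $x=\mu(\zeta)$, $y=\pi|z|^2$ and $s=\pi|w|^2$, and let $\theta_y,\theta_s$ be the angles of $z,w$. Set
\[
\ell(x)=1-\sum_{j\le n-2}\frac{x_j}{b_j},\qquad
h(x,y)=a_n\max\Big\{0,\ 1-\sum_{j\le n-2}\frac{x_j}{a_j}-\frac y{a_{n-1}}\Big\}.
\]
The target is $\{s<b_n(\ell-y)\}$, and the source is $\{s<h\}$. The support of $h$ lies in $\{y<\ell\}$. By \eqref{eq:key} and the volume inequality, we can choose $0<L<b_n-2$ such that
\begin{equation}\label{eq:L}
2h(0,\tfrac12)<L\qquad\text{and}\qquad\int_{\{y\le\ell\}}\big((L+2)(\ell-y)-h\big)>0 .
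\end{equation}

Put $A=L(\ell-y)$ and $G=A-h$. The function $G$ is concave, vanishes on $\{y=\ell\}$, and is positive at $(0,\frac12)$. Hence $G>0$ on $\{\ell/2\le y<\ell\}$. It follows that $Z:=\{y<\ell,\ G\le0\}$ is a compact subset of $\{2y<\ell\}$.

For $0\le\eta\le\ell/2$ let
\[
G^*(x,\eta)=\max_{\ell/2\le y\le\ell-\eta}\ \min\big\{G(x,y),\,G(x,y+\eta)\big\}.
\]
This is the decreasing rearrangement of $G(x,\cdot)$ on $[\ell/2,\ell]$. The formula shows that $G^*$ is continuous and concave, and positive for $2\eta<\ell$. Therefore
\[
H(x,\eta):=4(\ell-2\eta)+G(x,\eta)+G^*(x,\eta)
\]
is concave on $\{2\eta\le\ell\}$. Since $\int_0^{\ell/2}4(\ell-2\eta)\,d\eta=\int_0^\ell2(\ell-y)\,dy$, the integral of $H$ equals the positive integral in \eqref{eq:L}.

We now make three choices, in this order.

First, choose $\eps>0$ so small that $Z\subset\{2y<\ell-\eps\}$ and that $H$ has positive mean on the simplex
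\[
\Delta:=\{(x,\eta):2\eta\le\ell(x)-\eps\}.
\]
On the outer face of $\Delta$ we have $H\ge4\eps$.

Second, choose $\kappa>0$ so small that $3\kappa<\min_\Delta G^*$ and that $P:=H-4\kappa$ satisfies the hypotheses of Lemma~\ref{lem:comp}. Apply Lemma~\ref{lem:planar}, rescaled to the discs $D(\ell(x)/2)$, to the convex functions $\xi\mapsto-G(x,\ell-\xi)$, where $\ell(x)\ge\eps/2$. We obtain isotopies $\psi_{x,\tau}$. Let $D_x$ be the closed disc of area $(\ell(x)-\eps)/2$. For $z'\in D_x$ write $\eta=\pi|z'|^2$, and write $\psi_{x,1}(z')=\sqrt{\xi/\pi}\,e^{2\pi i\varphi}$. Then
\begin{equation}\label{eq:psi}
G(x,\ell-\xi)\ge G^*(x,\eta)-\kappa .
\end{equation}
The left side is at most $L\xi$ and the right side exceeds $\kappa$. Hence $\xi>\kappa/L$, so that $\psi_{x,1}(D_x)$ stays away from the origin.

Third, choose $\delta>0$ with $10\delta<\min\{\eps,\kappa/L\}$. We take it so small that $\psi_{x,\tau}$ is supported in $D(\ell/2-4\delta)$ and that the support of $h$ lies in $\{y<\ell-\delta\}$. Put $\Delta_0=\{y\le\ell-\delta\}$ and $V_0=V_{\Delta_0}$.

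\subsection{A turn from one half of the fibre to the other}\label{sub:turn}

Consider
\[
\mathcal B=\{s+y\le\ell,\ y\le\ell-\delta\}\subset\C^n .
\]
This is a toric bundle over a disc, with fibre $V_0$ and area function $\ell-y$. We shall find inside it a toric bundle $N_{\mathcal B}$ over an annulus, with fibre $V_\Delta$, for a different torus action. That action is produced by the following lemma.

\begin{lem}\label{lem:discs}
Let $f=s-y$ or $f=s+y$. Away from $\{z=w=0\}$, the functions $(x,f)$ generate a torus action whose reduced spaces are two-dimensional. Let $j_{x,f}$ be a smooth family of area preserving embeddings of round discs into these reduced spaces. On the set of points lying over the discs, put $\eta=\pi|j_{x,f}^{-1}(\cdot)|^2$.

Then $\eta$ generates a circle action of period one. The action generated by $(x,\eta)$ is locally that on a surface times $\C^{n-1}$, and its reduced spaces are cylinders with area form $df\wedge dt$, $t\in S^1$.
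\end{lem}

\begin{proof}
The functions $x,f,\eta$ Poisson commute. Where $\eta$ and all $x_j$ are positive, their level sets are Lagrangian tori. Lift the disc $j_{x,f}(D(\eta))$ to the level set of $(x,f)$. The lift has symplectic area $\eta$. Its boundary, together with the orbits of $x$ and $f$, forms a basis of the first homology of the torus. Thus $(x,f,\eta)$ are action coordinates in the sense of Arnold and Liouville. So the flow of $\eta$ has period one, on the whole set by continuity, and the reduced spaces are as stated. The set $\{\eta=0\}$ is a nondegenerate minimum of codimension two, which gives the local form there.
\end{proof}

Put $u=s-y$ and $v=s+y-\ell$. We define $N_{\mathcal B}$ and a function $\eta$ on it in four pieces. In each piece, $(x,\eta)$ ranges over $\Delta$.

\smallskip
(a) Where $u\ge\delta$, put $\eta=y$.

\smallskip
(b) Where $u\le-\delta$ and $v\le-3\delta$, put $\eta=s$.

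\smallskip
(c) Where $|u|\le\delta$, apply Lemma~\ref{lem:discs} with $f=u$ to the discs $D_x$. The reduced spaces have the area preserving polar coordinates $(\min\{s,y\},\theta_s+\theta_y)$. For $\delta/2\le|u|\le\delta$ let $j=\psi_{x,\tau}$ in these coordinates, where $\tau$ runs from $0$ near $|u|=\delta$ to $1$ near $|u|=\delta/2$. For $|u|\le\delta/2$ define $j$ by
\[
y=\xi+k(u),\qquad\theta_s+\theta_y=\varphi .
\]
Here $k$ is smooth, satisfies $0\le k(u)-\max\{-u,0\}\le\delta$, and equals $\max\{-u,0\}$ near $|u|=\delta/2$. These discs avoid $\{zw=0\}$, so the family is smooth across $u=0$. All of this piece lies in $\{v<-3\delta\}$.

\smallskip
(d) Where $-3\delta\le v\le0$, apply Lemma~\ref{lem:discs} with $f=s+y$. Here we use the polar coordinates $(s,\theta_s-\theta_y)$. For $-3\delta\le v\le-2\delta$ let $j=\psi_{x,\tau}$, where $\tau$ runs from $0$ near $v=-3\delta$ to $1$ near $v=-2\delta$. For $-2\delta\le v\le0$ define $j$ by
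\[
s=\xi+k'(v),\qquad\theta_s-\theta_y=\varphi .
\]
Here $k'$ is smooth with values in $[-2\delta,0]$, vanishes near $-2\delta$, and equals $v$ on $[-\delta,0]$. This is an embedding because $\xi>10\delta$. On this piece $s<\ell/2-4\delta$, and hence $u<-\delta$. Also $y\le\ell-\delta$: this is clear for $v\le-\delta$, and for $v\ge-\delta$ we have $y=\ell-\xi$.

\smallskip
The pieces meet only along the hypersurfaces $u=\pm\delta$ and $v=-3\delta$, and near these the definitions of $\eta$ agree. The reduced space of $N_{\mathcal B}$ at $(x,\eta)$ is an annulus made of the pieces (a), (c), (b), (d), in this order. Its area is
\begin{equation}\label{eq:turn}
(\ell-2\eta-\delta)+2\delta+(\ell-2\eta-4\delta)+3\delta=2(\ell-2\eta).
\end{equation}

Both ends of $N_{\mathcal B}$ lie on $\{v=0\}$. For $v>-\delta$, and for $t=\theta_s$ in a short interval, the symplectic form of $\mathcal B$ is
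\[
dv\wedge dt+dy\wedge d(\theta_y-t)+\sum_jdx_j\wedge d\big(\theta_j-t/b_j\big),
\]
where the $\theta_j$ are the angles of $\zeta$. This is a product chart $\{(v,t)\}\times V_0$. In this chart the two ends of $N_{\mathcal B}$ are products as well. Their fibres are
\[
V_+=\{2y\le\ell-\eps\}\qquad\text{and}\qquad V_-=\{y=\ell-\xi,\ \theta_y-t=-\varphi\}\subset\{2y>\ell\},
\]
and on each of them the function $\eta$ does not depend on $(v,t)$.

\subsection{End of the proof}\label{sub:end}

Choose smooth functions $h_1$ and $g\ge0$ on $\Delta_0$ such that $g$ is supported in $\{2y<\ell-\eps\}$ and
\begin{equation}\label{eq:h1}
0<h_1<A,\qquad h<h_1+g<h+\kappa .
\end{equation}
To find them, take a cut-off function $\chi$ that equals $1$ near $Z$ and is supported in $\{2y<\ell-\eps\}$. Take a smooth $\hat h>h$ close to $h$ and a small constant $c>0$. Since $h<A$ on $\Delta_0\setminus Z$, the functions $h_1=(1-\chi)\hat h+\chi c$ and $g=\hat h-h_1$ will do. Choose also a smooth function $G_1$ on $\Delta$ with
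\[
0<G^*-3\kappa<G_1<G^*-2\kappa .
\]

Let
\[
\mathcal S=\{(\sigma,t,q)\in\R^2\times V_0:\ 0\le t\le1,\ 0\le\sigma\le A(q)\}
\]
with the form $d\sigma\wedge dt+\omega_V$. Fix a small $\delta'>0$, less than the minima of $G_1$ and of $A-h_1$. Using the product chart of Section~\ref{sub:turn}, attach one copy of $\mathcal B$ to the side $t=0$ and another to the side $t=1$, each along $\{0\le\sigma\le\delta'\}\times V_0$.

The result $M$ is a toric bundle over a disc, with fibre $V_0$ and area function $(L+2)(\ell-y)<b_n(\ell-y)$. By Lemma~\ref{lem:bundle}\,(ii), $M$ embeds into the target. It remains to embed the source into $M$.

The part $\{A-h_1\le\sigma\le A\}$ of $\mathcal S$ is a toric bundle $R\times V_0$ over a rectangle $R$, with area function $h_1$. Define two disjoint subsets of $\mathcal S$ by
\[
\mathcal S_+=\{q\in V_+\},\qquad\mathcal S_-=\{q\in V_-,\ \sigma\le G_1(x,\eta)\}.
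\]
On $V_-$ we have $g=0$, so \eqref{eq:psi} and \eqref{eq:h1} give $G_1<G-\kappa<A-h_1$ there. Hence $\mathcal S_-$ is disjoint from $R\times V_0$.

Let $N\subset M$ be the union of $\mathcal S_+$, $\mathcal S_-$ and the two copies of $N_{\mathcal B}$. The functions $(x,\eta)$ generate a torus action on $N$ with moment image $\Delta$. Each reduced space consists of two annuli joined by two bands. One band joins the two ends with fibre $V_+$, and the other joins the two ends with fibre $V_-$. This surface has Euler characteristic $-2$ and two boundary circles, so it has genus one.

By Lemma~\ref{lem:bundle}\,(i), $N$ is a toric bundle over a surface $\Sigma_0\cup R$. Here we choose the trivialization of the quotient to extend the given one on $R\times V_+$. By \eqref{eq:turn}, the area function over $\Sigma_0$ is
\[
F_0=4(\ell-2\eta)+(A-h_1)(x,\eta)+G_1 .
\]
With \eqref{eq:h1} we get
\[
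F_0-g>4(\ell-2\eta)+(G-\kappa)+(G^*-3\kappa)=P .
\]

Proposition~\ref{prop:handle} therefore applies to $N\subset M$. For the new form $\omega'$, the set $R\times V_0$ is a toric bundle over a disc with area function $h_1+g>h$. By Lemma~\ref{lem:bundle}\,(ii) it contains the source $\{s<h\}$. Since $(M,\omega')$ is symplectomorphic to $(M,\omega)$, Proposition~\ref{prop:key} is proved.\qed

\section{Reduction to ball packings in dimension four}

In this section we collect the four-dimensional fillings that we need. They can be used in every dimension because of the following result.

\begin{thm}[Buse--Hind \cite{BH1}]\label{thm:susp}
If $E(a_1,a_2)\prec E(b_1,b_2)$, then
\[
E(a_1,a_2,a_3,\dots,a_n)\prec E(b_1,b_2,a_3,\dots,a_n)\qquad\text{for all }a_3,\dots,a_n>0 .
\]
\end{thm}

For rational $a,b$ let $w(a,b)$ be the \emph{weight expansion}, that is, the list of side lengths obtained by repeatedly cutting the largest possible square from an $a\times b$ rectangle. We say that a vector $(d;m_1,\dots,m_k)$ is \emph{realized} if $\bigsqcup_iB^4(m_i)\prec B^4(d)$.

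\begin{thm}[McDuff \cite{M1,M2}]\label{thm:mcduff}
For rational $a,b$ and $c<d$, we have $E(a,b)\prec E(c,d)$ if and only if the vector $(d;w(d-c,d),w(a,b))$ is realized.
\end{thm}

Order the $m_i$ decreasingly. A \emph{Cremona move} adds the number $d-m_1-m_2-m_3$ to each of $d,m_1,m_2,m_3$, and then reorders the entries and deletes zeros. A vector with nonnegative entries is \emph{reduced} if $d\ge m_1+m_2+m_3$.

\begin{prop}[\cite{LL,BP,KK}]\label{prop:cremona}
If $d^2\ge\sum m_i^2$ and Cremona moves take $(d;m)$ to a reduced vector, then $(d;m)$ is realized.
\end{prop}

\begin{lem}\label{lem:4d}
The full filling $E(r,L/r)\prec E(1,L)$ exists in each of the following cases:
\begin{enumerate}
\item $0<r\le1$, $L>2$ and $L(1-r)^2\ge2r^2$;
\item $L=2$ and $0<r\le\frac8{15}$;
\item $r=\frac23$ and $L=2(\frac32)^j$ for an integer $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is Proposition~\ref{prop:key} for $n=2$, since \eqref{eq:key} reads $L(2r-1)/r^2\le L-2$.

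(ii) By \cite[Theorem 1.3 and Corollary 1.6]{FM}, we have
\[
E(1,a)\prec E\big(\sqrt{a/2},\,2\sqrt{a/2}\big)\qquad\text{for }a=\tfrac92\text{ and for all }a\ge\tfrac{225}{32}.
\]
Now put $a=2/r^2$ and rescale.

(iii) The case $j=0$ is the value $a=\frac92$ just quoted. For $j\ge4$ we have $L>8$, and (i) applies. In the three remaining cases we rescale to integer axes and use Theorem~\ref{thm:mcduff} and Proposition~\ref{prop:cremona}. The volumes agree, so $d^2=\sum m_i^2$. An arrow marked $k$ stands for $k$ moves.

For $j=1$ the problem is $E(4,27)\prec E(6,18)$, and
\begin{multline*}
(18;12,6^{\times2},4^{\times6},3,1^{\times3})\to(12;6,4^{\times6},3,1^{\times3})\to(10;4^{\times5},3,2^{\times2},1^{\times3})\\
\to(8;4^{\times2},3,2^{\times5},1^{\times3})\to(5;2^{\times5},1^{\times5})\to(4;2^{\times2},1^{\times8})\to(3;1^{\times9}).
\end{multline*}
For $j=2$ it is $E(8,81)\prec E(12,54)$, and
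\begin{gather*}
(54;42,12^{\times3},8^{\times10},6^{\times2},1^{\times8})\to(42;30,12,8^{\times10},6^{\times2},1^{\times8})\\
\to(34;22,8^{\times9},6^{\times2},4,1^{\times8})\xrightarrow{4}(18;8,6^{\times3},4^{\times9},1^{\times8})\to(16;6^{\times2},4^{\times11},1^{\times8}).
\end{gather*}
For $j=3$ it is $E(16,243)\prec E(24,162)$, and
\begin{gather*}
(162;138,24^{\times5},18,16^{\times15},6^{\times3},3^{\times5},1^{\times3})\xrightarrow{2}(114;90,24,18,16^{\times15},6^{\times3},3^{\times5},1^{\times3})\\
\to(96;72,16^{\times15},6^{\times4},3^{\times5},1^{\times3})\xrightarrow{7}(40;16^{\times2},8^{\times14},6^{\times4},3^{\times5},1^{\times3}).
\end{gather*}
In each case the last vector is reduced.
\end{proof}

Put $L_j=2(\frac32)^j$. Lemma~\ref{lem:4d}\,(iii) and Theorem~\ref{thm:susp}, applied $j$ times, give the following.

\begin{cor}\label{cor:chain}
For $0\le j\le n-1$,
\[
E\big((\tfrac23)^{\times j},1^{\times(n-1-j)},L_j\big)\prec E(1^{\times(n-1)},2).
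\]
\end{cor}

\section{Basic observations}

From now on $n\ge3$. The first lemma is a simple case of the degeneration arguments in \cite{K,W}.

\begin{lem}\label{lem:quadric}
$E(1^{\times(n-1)},2)\prec Q^n$.
\end{lem}

\begin{proof}
Let $\omega_\tau$ be the pull-back to $\C^n$ of the Fubini--Study form under the embedding
\[
z\mapsto\big[1:z_1:\dots:z_n:z_n^2+\tau(z_1^2+\dots+z_{n-1}^2)\big].
\]
For $\tau>0$ the image is an open subset of a smooth quadric, and all smooth quadrics are symplectomorphic. The form $\omega_0$ is toric. Its moment image is the simplex with vertices $0,e_1,\dots,e_{n-1},2e_n$, with the outer face removed. Hence $(\C^n,\omega_0)$ is symplectomorphic to $E(1^{\times(n-1)},2)$. As $\tau\to0$, the K\"ahler potentials of $\omega_\tau$ converge smoothly on compact sets. By Moser's argument, every compact subset of $(\C^n,\omega_0)$ embeds into $(\C^n,\omega_\tau)$ for small $\tau$.
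\end{proof}

\begin{lem}\label{lem:obstr}
If $B(r_1)\se Q^n(A)$, then $r_1\le A$. If $B(r_1)\sqcup B(r_2)\sqcup B(r_3)\se Q^n(A)$, then $r_1+r_2+r_3\le2A$.
\end{lem}

\begin{proof}
The quadric is monotone and homogeneous. Its genus zero Gromov--Witten invariants are therefore defined, and they are computed by the standard complex structure \cite{MSa}.

Exactly one line of $Q^n$ passes through a general point and meets a general line of $Q^n$, because the tangent hyperplane at the point meets that line once. Exactly one conic passes through three general points, namely the intersection of $Q^n$ with the plane that they span. Both invariants thus equal $1$.

It follows that, for every compatible $J$, there is a $J$-holomorphic curve of area $A$ through any given point. Likewise there is a possibly reducible one of area $2A$ through any three given points. Choose $J$ standard on slightly smaller balls, take the centres as the points, and apply the monotonicity inequality as in \cite{G}.
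\end{proof}

\begin{lem}\label{lem:scale}
The function $c_n(a)/a$ is nonincreasing.
\end{lem}

\begin{proof}
For $\lambda\ge1$ we have $E(1,\dots,1,\lambda a)\subset E(\lambda,\dots,\lambda,\lambda a)$.
\end{proof}

\section{The interval $[1,\rho_n]$}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The ellipsoid $E(1^{\times(n-1)},a)$ contains $B(1)$, and $\bigsqcup_3B(1)\prec E(1^{\times(n-1)},3)$. By Lemma~\ref{lem:obstr} we get $c_n\ge1$ and $c_n(3)\ge\frac32$. Lemma~\ref{lem:scale} then gives $c_n(a)\ge a/2$ on $[2,3]$, and monotonicity gives $c_n\ge\frac32$ on $[3,\rho_n]$.

For the upper bounds it suffices, by Lemma~\ref{lem:quadric}, to embed into $E(A^{\times(n-1)},2A)$. For $a\le3$ the inclusion does this with $A=\max\{1,a/2\}$. Corollary~\ref{cor:chain} with $j=n-1$, rescaled by $\frac32$, says that
\[
E(1^{\times(n-1)},\rho_n)\prec E\big((\tfrac32)^{\times(n-1)},3\big).
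\]
Hence $c_n\le\frac32$ on $[3,\rho_n]$.
\end{proof}

\section{The interval $[\rho_n,\infty[$}\label{sec:second}

Write $a=2/r^n$, so that $a\ge\rho_n$ means $r\le\frac23$. By Lemma~\ref{lem:quadric}, the equality $c_n(a)=(a/2)^{1/n}$ follows from
\begin{equation}\label{eq:goal}
E\big(r^{\times(n-1)},\,2/r^{n-1}\big)\prec E(1^{\times(n-1)},2).
\end{equation}

\begin{lem}\label{lem:numbers}
Let $f_j(r)=(\frac32)^jr^{j+2}-r^6-2r+1$. For every $r\in\,]0,\frac23]$ there is $j\in\{3,4\}$ with
\[
L_j(1-r)^2\ge2r^2\qquad\text{and}\qquad f_j(r)>0 .
\]
\end{lem}

\begin{proof}
For $r\le\frac{11}{17}$ take $j=3$. The first inequality holds because $\frac{27}4\cdot6^2\ge2\cdot11^2$. The function $f_3$ is convex on $[0,1]$, with $f_3(\frac58)=3214/8^6$ and $f_3'(\frac58)=89/8^5$. It lies above its tangent at $\frac58$, so $f_3\ge(3214-445)/8^6>0$ on $[0,1]$.

For $\frac{11}{17}\le r\le\frac23$ take $j=4$. The first inequality holds because $L_4>8$. The function $f_4=\frac{65}{16}r^6-2r+1$ is increasing on this interval. It is positive at $\frac{11}{17}$, since
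\[
65\cdot11^6=115151465>113588560=80\cdot17^5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $n\ge6$ and $r\le\frac23$, and take $j$ from Lemma~\ref{lem:numbers}. Then $j\le n-2$. Start with the ellipsoid of Corollary~\ref{cor:chain}. Using Lemma~\ref{lem:4d}\,(i) and Theorem~\ref{thm:susp}, shorten $n-2-j$ of its unit axes to $r$. The long axis only grows in this process, so the hypothesis of Lemma~\ref{lem:4d}\,(i) holds at each step. With $L=L_j/r^{n-2-j}$ we obtain
\[
E':=E\big((\tfrac23)^{\times j},r^{\times(n-2-j)},1,L\big)\prec E(1^{\times(n-1)},2).
\]

We now apply Proposition~\ref{prop:key} to the source $E(r^{\times(n-1)},2/r^{n-1})$ and the target $E'$. The volumes agree, each of the first $n-1$ axes of $E'$ is at least $r$, and $L>2$. Condition \eqref{eq:key} is $2(2r-1)/r^n\le L-2$, that is,
\[
(\tfrac32)^jr^{j+2}-r^n-2r+1\ge0 .
\]
Since $r^n\le r^6$, the left side is at least $f_j(r)>0$. This proves \eqref{eq:goal}.
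\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Here $r\le\frac8{15}$. By Lemma~\ref{lem:4d}\,(ii) and Theorem~\ref{thm:susp}, one unit axis of $E(1^{\times(n-1)},2)$ can be shortened to $r$. The long axis is then at least $\frac{15}4$. Since $\frac{15}4\cdot7^2\ge2\cdot8^2$, Lemma~\ref{lem:4d}\,(i) shortens the remaining unit axes one after the other. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:pack} and~\ref{cor:equiv}]
Since $\bigsqcup_kB(1)\prec E(1^{\times(n-1)},k)$, we have $p_k(Q^n)\ge k/(2c_n(k)^n)$. By Theorem~\ref{thm:main}, the right side is the value in the table. Lemma~\ref{lem:obstr} and the trivial bound $p_k\le1$ give the opposite inequality.

For $n\ge6$, the proofs above show that $E(1^{\times(n-1)},a)\prec E(A^{\times(n-1)},2A)$ for all $A\ge c_n(a)$. Together with Lemma~\ref{lem:quadric}, this is Corollary~\ref{cor:equiv}.
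\end{proof}

\end{document}
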